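\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbb{M}}
\DeclareMathOperator{\Int}{Int}

\title[Intersection vectors from triangulated surfaces]{A short proof of Yurikusa's theorem on intersection vectors from triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yurikusa proved that a multi-set of compatible tagged arcs outside a tagged triangulation is determined by its Qiu--Zhou intersection numbers with the triangulation, up to an explicit ambiguity among doubly notched curves. This theorem underlies his results on $f$-vectors of cluster monomials and dimension vectors of $\tau$-rigid modules. We give a short, self-contained proof of it in full generality. The modifications of curves used in the original proof are replaced by a monotonicity formula, two linear identities in a triangle, and a double count.
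\end{abstract}
\maketitle

\section{Introduction}

Every cluster monomial in a cluster algebra \cite{FZ02} has an $f$-vector, which lists the degrees of its $F$-polynomial in the individual variables. The counterpart of this vector in $\tau$-tilting theory \cite{AIR14} is the dimension vector of a $\tau$-rigid module. In both theories one would like to know when the vector determines the object.

For cluster algebras from triangulated surfaces \cite{FST08}, this is a question about curves. Cluster monomials are given by multi-sets of compatible tagged arcs, and by \cite{Y19} their $f$-vectors consist of the intersection numbers of Qiu and Zhou \cite{QZ17}. Yurikusa \cite{Y24} found exactly how much of a multi-set these numbers determine. The purpose of this paper is to prove his theorem more simply.

The argument in \cite{Y24} is the only earlier proof of the full statement that we know. The following special cases and relatives preceded it:
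\begin{itemize}
\item For untagged arcs, one has the classical normal coordinates with respect to an ideal triangulation (see \cite{M88}, and \cite{MW21} for a version in terms of corners).
\item Gyoda and Yurikusa \cite{GY20} settled the case of a single tagged arc.
\item Fu and Geng treated $\tau$-rigid modules over gentle algebras \cite{FG22}. They also proved uniqueness for the intersection pairing of \cite{FST08} when the triangulation has no loops and joins every puncture to the boundary by two conjugate arcs \cite{FG24}.
\end{itemize}

The remainder of this section contains the statements and a comparison of the two proofs. Section \ref{sec:surf} sets up normal coordinates and reduces the statements to Theorem \ref{thm:key}, which says that the number of notched ends at each puncture is determined. Section \ref{sec:gain} proves Theorem \ref{thm:key}. Only standard facts on arcs and triangulations are used without proof.

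\medskip\noindent{\bf Notations}.
Multi-sets are finite, and their elements are always counted with multiplicity. We write $[a]_+:=\max\{a,0\}$.

\subsection{Results on triangulated surfaces}

The terms used here are defined in Subsection \ref{subsec:int}. Write $\bM_{\cS}$ for the collection of multi-sets of pairwise compatible tagged arcs in a marked surface $\cS$. For $U\in\bM_{\cS}$, the multi-set $\Omega(U)$ arises by merging pairs of conjugate arcs into punctured loops until no such pair is left.

Fix a tagged triangulation $T$. Changing all tags at a puncture preserves intersection numbers, so we may and do take $\Omega(T)$ to have only plain tags. If $U\cap T=\emptyset$, we write
\[
\Omega(U)=U_1\sqcup U_2,
\]
where $U_2$ collects the curves obtained from members of $\Omega(T)$ by notching both ends. Let $n(X,p)$ be the number of notched ends of a multi-set $X$ at $p$, and let $\Int_T(U):=(\Int(t,U))_{t\in T}$.

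\begin{thm}[{\cite[Theorem 1.2]{Y24}}]\label{thm:main}
Suppose that $U,V\in\bM_{\cS}$ contain no arc of $T$ and satisfy $\Int_T(U)=\Int_T(V)$. Then $U_1=V_1$, and $n(U_2,p)=n(V_2,p)$ at every puncture $p$.
\end{thm}

We also include the short deductions of its two principal consequences. Denote by $G_T$ the graph formed by the punctures incident to $\Omega(T)$ and the curves of $\Omega(T)$ with both ends at punctures.

\begin{cor}[{\cite[Theorem 1.3]{Y24}}]\label{cor:tri}
The map $\Int_T$ is injective on tagged triangulations.
\end{cor}

\begin{cor}[{\cite[Theorem 1.4]{Y24}}]\label{cor:graph}
The map $\Int_T$ is injective on $\{U\in\bM_{\cS}\mid U\cap T=\emptyset\}$ if and only if every connected component of $G_T$ either is a tree or has a unique cycle, whose length is odd.
\end{cor}

The results on $f$-vectors and dimension vectors are derived in \cite[Sections 4 and 5]{Y24} from these statements and from a variant for closed surfaces with one puncture. We prove that variant in Subsection \ref{subsec:one}.

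\subsection{Relation to the original proof}

The proof in \cite{Y24} replaces notches by circles around punctures and then removes the resulting crossings by local modifications, of seven kinds in a triangle and two in a monogon. Its main part, \cite[Section 3]{Y24}, constructs inverses of the modifications, establishes their commutation, and studies branched curves in order to show that the whole process can be undone in only one way.

We do not resolve any crossings. Once the intersection vector is fixed, the number of notched ends in a given angle at $p$ is an explicit non-decreasing function of the single number $n(\Omega(U),p)$ (Lemma \ref{lem:mono}). This lets us compare $U$ and $V$ directly. We bound their total discrepancy from above (Lemma \ref{lem:upper}) and from below (Lemma \ref{lem:lower} and Proposition \ref{prop:edge}), and the two bounds conflict.

Several ingredients are borrowed. Lemma \ref{lem:add} is \cite[Proposition 2.3]{Y24}. The change of tags in Lemma \ref{lem:red} appears for single arcs in \cite{GY20}, and Lemma \ref{lem:edge}(1) is the numerical form of the circles in \cite{GY20,Y24}. Lemma \ref{lem:normal} is classical. The idea of Lemma \ref{lem:upper}, to sum over the punctures with signs so that $U_2$ and $V_2$ can be discarded, comes from \cite[Subsection 3.6]{Y24}. The punctured loop excluded in Lemma \ref{lem:open} is also excluded there, in the treatment of enclosed punctures.

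\section{Triangulated surfaces}\label{sec:surf}

\subsection{Intersection numbers}\label{subsec:int}

Our conventions are those of \cite{FST08,Y24}. Thus $\cS$ is a compact connected oriented surface with a finite non-empty set of marked points meeting every boundary component, and \emph{punctures} are interior marked points. Spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles are excluded. An \emph{arc} is the isotopy class of a simple path between marked points whose interior avoids the marked points and the boundary, and which is neither contractible nor isotopic to a boundary segment.

By a \emph{curve} we mean an arc with a tag, \emph{plain} or \emph{notched}, at each end, where ends on the boundary are plain and the two ends of a loop have equal tags. We say that the curve \emph{lies on} that arc, and we identify arcs with curves whose tags are both plain. A curve bounding a once-punctured monogon is a \emph{punctured loop}; its \emph{radius} is the arc in the monogon from the base point to the puncture. All other curves are \emph{tagged arcs}. Two tagged arcs are \emph{conjugate} if they lie on the same arc and differ in exactly one tag. To \emph{merge} them is to replace them by the punctured loop with that radius which is based at the endpoint where their tags agree and carries this common tag.

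\begin{defn}[{\cite{QZ17,Y24}}]
For curves $\beta$ and $\gamma$, put $\Int(\beta,\gamma):=A+B+C$. Here $A$ is the minimal number of interior crossings, $B$ counts the pairs formed by an end of $\beta$ and an end of $\gamma$ at the same puncture with opposite tags, and $C$ is $-1$ for conjugate arcs and $0$ otherwise.
\end{defn}

We extend $\Int$ additively to multi-sets. Curves are \emph{compatible} when their intersection number vanishes, and \emph{tagged triangulations} are the maximal compatible sets of tagged arcs. Two different arcs conjugate to the same arc are incompatible, so $\Omega(U)$ does not depend on the order of merging.

\begin{lem}\label{lem:add}
If conjugate arcs $\gamma$ and $\gamma'$ merge to $\ell$, then $\Int(\beta,\ell)=\Int(\beta,\gamma)+\Int(\beta,\gamma')$ for every curve $\beta$.
\end{lem}

\begin{proof}
Let $\ell$ be based at $q$ and enclose $p$. The ends of $\beta$ at $q$ contribute equally to the $B$-terms on both sides, while each end at $p$ contributes $1$ on the right only. If $\beta$ lies on the radius, there are no crossings, and this $1$ is cancelled because $\beta$ is conjugate to exactly one of $\gamma$ and $\gamma'$. Otherwise the $C$-terms vanish. In minimal position, each part of $\beta$ inside the monogon then either joins two crossings with $\ell$ and crosses the radius once, or joins a crossing with $\ell$ to $p$ and does not cross the radius. Such a part contributes $2$, respectively $1$, to each side.
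\end{proof}

Hence applying $\Omega$ does not change intersection numbers. For $U\in\bM_{\cS}$, the curves of $\Omega(U)$ are therefore pairwise compatible. As no two of them are conjugate, we obtain:
\begin{itemize}
\item[($\Omega1$)] The curves of $\Omega(U)$ do not cross, and all their ends at a given puncture have the same tag.
\end{itemize}

Adding to $\Omega(T)$ the radii of its punctured loops gives the ideal triangulation $\Delta$ associated with $T$ in \cite{FST08}. Every arc of $\Delta$ other than a punctured loop belongs to $T$. The \emph{edges} are the arcs of $\Delta$ and the boundary segments. Each edge has two ends, called \emph{half-edges}, and the \emph{valence} of a puncture is the number of half-edges at it. The punctures of valence one are those enclosed by punctured loops of $\Omega(T)$. A plain punctured loop in $\Omega(U)$ can only occur if its plain radius is in $U$. Thus $U\cap T=\emptyset$ implies:
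\begin{itemize}
\item[($\Omega2$)] $\Omega(U)$ contains no plain curve of $\Delta$ and no plain punctured loop with radius in $\Delta$.
\end{itemize}

\begin{lem}\label{lem:red}
It is enough to prove Theorem \ref{thm:main} when both $X=U$ and $X=V$ satisfy
\begin{equation}\label{eq:red}
\text{$\Omega(X)$ has no notched end at a puncture of valence one.}
\end{equation}
\end{lem}

\begin{proof}
Let $p$ have valence one, and let $r,r'\in T$ be the conjugate arcs at $p$, with $r$ plain. For $\beta\in\Omega(U)$ not lying on $r$, the difference $\Int(r,\beta)-\Int(r',\beta)$ is the number of notched ends of $\beta$ at $p$ minus the number of plain ones. If $\beta$ lies on $r$, then its other end is notched since $\beta\notin T$, and the difference is twice that number. By ($\Omega1$), $\Omega(U)$ has a notched end at $p$ exactly when $\Int(r,U)>\Int(r',U)$, hence exactly when $\Omega(V)$ has one.

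In that case, change all tags at $p$ in $U$ and $V$. This operation commutes with $\Omega$, exchanges $r$ and $r'$, and fixes $U_2$, $V_2$, and the other arcs of $T$. So it affects neither the hypotheses nor the conclusion.
\end{proof}

\subsection{Triangles, their edges and segments}

In this subsection, $U\in\bM_{\cS}$ satisfies $U\cap T=\emptyset$ and \eqref{eq:red}. For a marked point $p$ and an edge $e$, let $m(e)$ be the number of curves of $U_1$ lying on $e$, and put
\[
n(p):=n(\Omega(U),p),\qquad x(e):=\#\{\text{crossings of $U_1$ with $e$}\}-m(e),\qquad y(e):=\Int(e,U).
\]
All these numbers are taken to be zero on the boundary. By ($\Omega1$), $U_1$ crosses $e$ exactly $[x(e)]_+$ times, and $m(e)=[-x(e)]_+$.

\begin{lem}\label{lem:edge}
Let $e$ be an edge with (possibly equal) endpoints $p$ and $q$.
\begin{itemize}
\item[(1)] $y(e)=x(e)+n(p)+n(q)$.
\item[(2)] A curve of $U_1$ lying on $e$ has exactly one notched end. So if $x(e)<0$, then exactly one of $n(p)$ and $n(q)$ is zero.
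\item[(3)] If a curve of $U_2$ lies on $e$, then $n(p),n(q)>0$ and $x(e)=0$.
\end{itemize}
\end{lem}

\begin{proof}
A curve of $U_1$ on $e$ is not plain by ($\Omega2$). If both its ends were notched, then $e\in\Delta\setminus\Omega(T)$ would have an endpoint of valence one, contrary to \eqref{eq:red}. With ($\Omega1$), this gives (2). In (3), $U_1$ does not cross $e$, and (2) rules out $x(e)<0$. For (1), the $A$-, $B$-, and $C$-terms of $\Int(e,\Omega(U))$ add up to $[x(e)]_+$, $n(p)+n(q)$, and $-m(e)$, respectively.
\end{proof}

Draw the curves of $U_1$ without crossings and in minimal position with $\Delta$, and cut $\cS$ along $\Delta$. Every triangle, even a self-folded one, then has three distinct sides. Number the angles of a triangle $1,2,3$. Let $p_i$ be the marked point at angle $i$ and $e_i$ the opposite side, and abbreviate $n(p_i)$, $x(e_i)$, and so on to $n_i$, $x_i$. The curves not lying on edges are cut into \emph{segments} of two kinds (Figure \ref{fig}). Let $h_i$ count those joining the interiors of the two sides of angle $i$, and $v_i$ those joining its vertex to the interior of $e_i$. For $\{i,j,k\}=\{1,2,3\}$, we have
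\begin{gather}
x_i=h_j+h_k+v_i-m_i,\label{eq:x}\\
v_i=\bigl[x_i-[x_j]_+-[x_k]_+\bigr]_+.\label{eq:v}
\end{gather}
The first equality is the definition of $x_i$. For the second, note that $[x_i]_+-[x_j]_+-[x_k]_+=v_i-(2h_i+v_j+v_k)$, and that $v_i>0$ forces $h_i=v_j=v_k=0$ since segments do not cross.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \s in {0,4,8}{
\begin{scope}[xshift=\s cm]
\draw (90:1.2)--(210:1.2)--(330:1.2)--cycle;
\node at (90:1.45){$p_1$};\node at (210:1.5){$p_2$};\node at (330:1.5){$p_3$};
\node at (270:0.85){$e_1$};\node at (30:0.9){$e_2$};\node at (150:0.9){$e_3$};
\end{scope}}
\draw[blue] (150:0.6)--node[below]{$h_1$}(30:0.6);
\draw[blue,xshift=4cm] (90:1.2)--node[right,pos=0.7]{$v_1$}(270:0.6);
\begin{scope}[xshift=8cm]
\fill[blue!25] (90:1.2)--++(240:0.45) arc (240:300:0.45)--cycle;
\draw[blue,ultra thick] (90:1.2)--++(300:0.45);
\fill[blue!25] (210:1.2)--++(0:0.45) arc (0:60:0.45)--cycle;
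\draw[blue,ultra thick] (210:1.2)--++(0:0.45);
\node at (90:0.5){$F_1$};\node at (210:0.45){$F_2$};
\end{scope}
\end{tikzpicture}
\caption{The two kinds of segments, and the flanks used in Subsection \ref{subsec:tri}}
\label{fig}
\end{figure}

\begin{lem}\label{lem:normal}
The functions $x$ and $n$ determine $U_1$.
\end{lem}

\begin{proof}
From $x$ we get $m$, then all $v_i$ by \eqref{eq:v}, and then all $h_i$ by \eqref{eq:x}. Segments can be glued along an edge without crossings in only one way, so the underlying arcs are determined. An end at $p$ is notched precisely when $n(p)>0$.
\end{proof}

We call angle $1$ \emph{open for $U$} if $h_1=v_2=v_3=m_1=0$. The segments and curves counted by these four numbers are said to \emph{span} the angle. They are the ones that join $e_2$ to $e_3$ away from the vertex of the angle.

\begin{lem}\label{lem:open}
Suppose that all half-edges at a puncture $p$, with at most one exception, belong to edges crossed by $U_1$. If there is an exception, suppose that the other endpoint $q$ of its edge has $n(q)=0$. Then some angle at $p$ is open for $U$.
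\end{lem}

\begin{proof}
If not, choose the innermost spanning piece in each angle at $p$. No segment enters the region between this piece and the vertex, for it would span the angle too. So on each side of the angle, the piece ends at the crossing nearest to the vertex, or at the far endpoint if that side is not crossed. Consequently, the pieces in two consecutive angles continue one another whenever the edge between them is crossed. If there is no exception, they close up to a circle, which is absurd as $U_1$ consists of arcs. Otherwise they form a curve of $U_1$ that leaves $q$, goes once around $p$, and returns to $q$. It is a punctured loop whose radius is the exceptional edge, and it is plain because $n(q)=0$. This contradicts ($\Omega2$).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

From now on, a prime indicates a quantity attached to $V$ instead of $U$. If $\Int_T(U)=\Int_T(V)$, then $y=y'$ on all edges, by Lemma \ref{lem:add} in the case of punctured loops. The next statement is proved in Subsection \ref{subsec:key}.

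\begin{thm}\label{thm:key}
If $U$ and $V$ satisfy \eqref{eq:red} and the hypotheses of Theorem \ref{thm:main}, then $n=n'$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:red} we may assume \eqref{eq:red}, so $n=n'$. Lemma \ref{lem:edge}(1) gives $x=x'$, and Lemma \ref{lem:normal} gives $U_1=V_1$. Finally, $n(U_2,p)=n(p)-n(U_1,p)=n(V_2,p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tri}]
An arc $t\in T$ lies in a tagged triangulation exactly when their intersection number is zero. So two tagged triangulations with the same vector have the form $R\sqcup U$ and $R\sqcup V$, where $R\subseteq T$ and $U\cap T=V\cap T=\emptyset$. Now $U_1=V_1$ by Theorem \ref{thm:main}, and clearly $\Int(U_2,V_2)=0$. Thus $\Int(U,V)=0$, and maximality gives $U=V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Let $I$ be the vertex-edge incidence matrix of $G_T$, with entry $2$ for a loop. If $w$ is the vector of multiplicities of $U_2$, then $Iw=(n(U_2,p))_p$. Every non-negative integer vector $w$ occurs for some $U$ with $U_1=\emptyset$, and then $\Int_T(U)$ depends only on $Iw$. By Theorem \ref{thm:main}, injectivity is therefore equivalent to linear independence of the columns of $I$. The left kernel of $I$ consists of the functions $z$ with $z(p)=-z(q)$ whenever an edge joins $p$ and $q$. Hence a component with $k$ vertices has rank $k-1$ if it is bipartite, and $k$ if not. This equals its number of edges exactly in the two stated cases.
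\end{proof}

\section{Gains}\label{sec:gain}

Until the end of Subsection \ref{subsec:key}, $U$ and $V$ are as in Theorem \ref{thm:key}. Put $\delta:=n-n'$, and let $\sigma(p)\in\{0,\pm1\}$ be the sign of $\delta(p)$. By Lemma \ref{lem:edge}(1), an edge $e$ with endpoints $p$ and $q$ satisfies
\begin{equation}\label{eq:diff}
x'(e)=x(e)+\delta(p)+\delta(q).
\end{equation}
By \eqref{eq:red}, a marked point with $\delta(p)\neq0$ is a puncture of valence at least two. Each statement below may also be applied with $U$ and $V$ exchanged, which reverses the sign of $\delta$.

\subsection{Gains at angles and half-edges}

A \emph{slot} at a puncture $p$ is an angle or a half-edge at $p$. Every end of $U_1$ at $p$ lies in exactly one slot: angle $i$ of a triangle holds $v_i$ ends, and a half-edge of $e$ holds $m(e)$ ends. Let $\nu(s)$ be the number of notched ends of $U_1$ in a slot $s$. By ($\Omega1$), it counts all the ends in $s$ if $n(p)>0$, and is zero otherwise.

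\begin{defn}
The \emph{gain} of a slot $s$ is $g(s):=|\nu(s)-\nu'(s)|$. We extend $g$ additively to sets of slots, and write $g(p)$ for the total gain of the slots at $p$.
\end{defn}

\begin{lem}\label{lem:mono}
If $\delta(p)\ge0$, then $\nu(s)\ge\nu'(s)$ for every slot $s$ at $p$, and $g(s)\le\delta(p)$ when $s$ is a half-edge.
\end{lem}

\begin{proof}
This is clear if $n'(p)=0$, so let $n(p)\ge n'(p)>0$. For an edge $e$ from $p$ to $q$, Lemma \ref{lem:edge} shows that $y(e)-n(p)=x(e)+n(q)$, and that $n(q)=0$ if $x(e)<0$. Hence
\[
m(e)=[n(p)-y(e)]_+\quad\text{and}\quad[x(e)]_++n(q)=[y(e)-n(p)]_+.
\]
In a triangle with $p_1=p$, substitute the second equality and $x_1=y_1-n_2-n_3$ into \eqref{eq:v} to get
\[
v_1=\bigl[y_1-[y_2-n(p)]_+-[y_3-n(p)]_+\bigr]_+.
\]
The same formulas give $m'(e)$ and $v_1'$, with $n'(p)$ in place of $n(p)$. The expressions for $m(e)$ and $v_1$ are non-decreasing in $n(p)$, and the former has slope at most one.
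\end{proof}

Summing over the slots at $p$, we obtain
\begin{equation}\label{eq:bal}
g(p)=\sigma(p)\bigl(n(U_1,p)-n(V_1,p)\bigr)=|\delta(p)|-\sigma(p)\,n(U_2,p)+\sigma(p)\,n(V_2,p).
\end{equation}

\begin{lem}\label{lem:upper}
We have $\sum_pg(p)\le\sum_p|\delta(p)|$, where $p$ runs over the punctures.
\end{lem}

\begin{proof}
Let a curve of $U_2$ lie on an edge $e$ from $p$ to $q$, so that $x(e)=0$ and $n(p),n(q)>0$. If $\sigma(p)+\sigma(q)<0$, then $\delta(p),\delta(q)\le0$, so $n'(p),n'(q)>0$, while $x'(e)<0$ by \eqref{eq:diff}. This contradicts Lemma \ref{lem:edge}(2) for $V$. Thus $\sigma(p)+\sigma(q)\ge0$, and summing over $U_2$ yields $\sum_p\sigma(p)\,n(U_2,p)\ge0$. Symmetrically, $\sum_p\sigma(p)\,n(V_2,p)\le0$. Now sum \eqref{eq:bal}.
\end{proof}

\subsection{Gains on a triangle}\label{subsec:tri}

Angles and half-edges alternate around a puncture. The clockwise \emph{flank} of a half-edge consists of the next two slots in the clockwise direction, and the counterclockwise flank is defined likewise. If $p_1$ and $p_2$ are punctures, the triangle contains one flank of each half-edge of $e_3$ (Figure \ref{fig}). The flank $F_1$ at $p_1$ holds $v_1+m_2$ ends of $U_1$, and the flank $F_2$ at $p_2$ holds $v_2+m_1$.

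\begin{lem}\label{lem:lower}
Consider a triangle with $\delta_1>0$.
\begin{itemize}
\item[(1)] If angle $1$ is open for $V$, then $g(p_1)\ge2\delta_1$.
\item[(2)] If $\delta_2<0$ and $x_3'\le0$, then $g(F_1)+g(F_2)\ge\delta_1-\delta_2-[x_3]_+$.
\end{itemize}
\end{lem}

\begin{proof}
All ends of $U_1$ at $p_1$ are notched. So in any set of slots at $p_1$, the number of ends of $U_1$ exceeds that of $V_1$ by at most the gain. From \eqref{eq:x} we have the identities
\begin{align}
x_1-x_2-x_3&=(v_1+m_2+m_3)-(2h_1+v_2+v_3+m_1),\label{eq:id1}\\
x_1-x_2&=(v_1+m_2)-(v_2+m_1)+(h_2-h_1).\label{eq:id2}
\end{align}
Subtract from each its analogue for $V$. By \eqref{eq:diff}, the left sides become $2\delta_1$ and $\delta_1-\delta_2$.

(1) The last bracket in \eqref{eq:id1} is non-negative for $U$ and zero for $V$. The first counts the ends in angle $1$ and its two half-edges, which are distinct since $p_1$ has valence at least two. Thus $2\delta_1\le g(p_1)$.

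(2) The last bracket in \eqref{eq:id2} is at most $[x_3]_+$ for $U$, and is zero for $V$ because $V_1$ does not cross $e_3$. The first term contributes at most $g(F_1)$. The second contributes at most $g(F_2)$, since all ends of $V_1$ at $p_2$ are notched.
\end{proof}

\subsection{Gains around punctures}

\begin{prop}\label{prop:edge}
If $\delta(p)>0$, then some edge $e$ at $p$ satisfies $x'(e)\le0\le x(e)$.
\end{prop}

\begin{proof}
Suppose not. For a half-edge $\varepsilon$ at $p$, let $e$ denote its edge and $q$ the other endpoint, and call $\varepsilon$ \emph{free} if $x'(e)\le0$. A free half-edge has $x(e)<0$, and so $n(q)=0$ by Lemma \ref{lem:edge}(2). Let $E$ be the set of free half-edges with $n'(q)>0$, and let $w(\varepsilon)$ be the number of curves of $V_2$ on $e$. By Lemma \ref{lem:edge}(3), $w$ vanishes outside $E$. Hence \eqref{eq:bal} gives
\begin{equation}\label{eq:local}
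g(p)\le\delta(p)+\sum_{\varepsilon\in E}w(\varepsilon).
\end{equation}

First, let $E=\emptyset$, so that $g(p)\le\delta(p)$. A free half-edge has $n(q)=n'(q)=0$, so its gain is at least $m(e)-m'(e)=x'(e)-x(e)=\delta(p)$. Thus at most one half-edge is free. By Lemma \ref{lem:open}, some angle at $p$ is open for $V$. Then Lemma \ref{lem:lower}(1) gives $g(p)\ge2\delta(p)$, a contradiction.

Next, let $E\neq\emptyset$. For $\varepsilon\in E$, apply Lemma \ref{lem:lower}(2) with $F_1$ the clockwise flank of $\varepsilon$. As $n(q)=0$, we have $\delta(q)=-n'(q)<0$, and $g(F_2)$ counts notched ends of $V_1$ at $q$, so $g(F_2)\le n'(q)-w(\varepsilon)$. It follows that
\[
g(F_1)\ge\delta(p)+w(\varepsilon).
\]
Clockwise flanks of different half-edges are disjoint. So \eqref{eq:local} forces $E$ to have just one element $\varepsilon$, and all slots at $p$ outside its flank $F_1$ to have gain zero. One such slot is $\varepsilon$ itself, since $p$ has valence at least two. But $\nu(\varepsilon)=m(e)>0$, whereas $\nu'(\varepsilon)=0$ because a curve of $V_1$ on $e$ has its only notch at $q$. This is again a contradiction.
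\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{subsec:key}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Suppose that $P:=\{p\mid\delta(p)\neq0\}$ is not empty, and put $D:=\sum_{p\in P}|\delta(p)|$. For a half-edge $\varepsilon$ at a puncture, let $f(\varepsilon)$ be the sum of the gains of its two flanks, and let $\bar\varepsilon$ be the other half of its edge.

If $\delta(p)>0$, take an edge $e$ from $p$ to $q$ as in Proposition \ref{prop:edge}. By \eqref{eq:diff}, we have $0\le x(e)\le-\delta(p)-\delta(q)$. Thus $\delta(q)<0$, and Lemma \ref{lem:lower}(2) gives $g(F_1)+g(F_2)\ge2\delta(p)$ on each side of $e$. The case $\delta(p)<0$ is symmetric. So at every $p\in P$ there is a half-edge $\varepsilon_p$ that leads to another point of $P$ and satisfies
\begin{equation}\label{eq:four}
4|\delta(p)|\le f(\varepsilon_p)+f(\bar\varepsilon_p).
\end{equation}

The half-edges $\bar\varepsilon_p$ are distinct, and every slot lies in exactly two flanks. By Lemma \ref{lem:upper}, this gives $\sum_{p\in P}f(\bar\varepsilon_p)\le2D$. If $p$ has valence at least three, the two flanks of $\varepsilon_p$ are disjoint, so $f(\varepsilon_p)\le g(p)$. If $p$ has valence two, they share a single half-edge, so $f(\varepsilon_p)\le g(p)+|\delta(p)|$ by Lemma \ref{lem:mono}. Summing \eqref{eq:four} and using Lemma \ref{lem:upper} once more, we get
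\[
4D\le3D+\sum_{p\in P\text{ of valence two}}|\delta(p)|.
\]
Therefore every point of $P$ has valence two.

In particular, some edge $e$ joins two distinct punctures of valence two. It is not the radius of a self-folded triangle, so it borders two different triangles. At each endpoint of $e$, the other sides of these triangles are glued to one another. Hence $\cS$ is the double of a triangle, that is, a sphere with three punctures, which is excluded.
\end{proof}

\begin{example}
The surface reached in the last step is a true exception. Let $T$ be the triangle with vertices $p$, $q$, $r$ on a sphere with these three punctures. The side $pr$ notched only at $p$, and the side $qr$ notched only at $q$, both have intersection number $1$ with $pq$ and $0$ with the other two sides.
\end{example}

\subsection{Closed surfaces with one puncture}\label{subsec:one}

Let $\cS$ be closed with a single puncture $p$. For its Jacobian algebras, \cite{Y24} uses the weighted intersection numbers $\Int^k:=A+kB$, where $k$ is a positive integer. The corresponding theorem needs only the lemmas of Section \ref{sec:surf}.

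\begin{thm}[{\cite[Subsection 3.8]{Y24}}]
For such a surface, Theorem \ref{thm:main} remains true with $\Int^k$ in place of $\Int$.
\end{thm}

\begin{proof}
Here $\Delta=T$, condition \eqref{eq:red} is automatic, and all edges are loops. So $m=0$, $x\ge0$, and $\Int^k(e,U)=x(e)+2kn(p)$, and likewise for $V$. Suppose that $\delta:=n(p)-n'(p)>0$. Then $x'=x+2k\delta>0$. Hence $V_2=\emptyset$ by Lemma \ref{lem:edge}(3), and some angle is open for $V$ by Lemma \ref{lem:open}. By \eqref{eq:v}, every angle satisfies
\[
v_1=[x_1'-x_2'-x_3'+2k\delta]_+\ge v_1',
\]
and at an open one, \eqref{eq:id1} gives $v_1=v_1'+2k\delta$. Summing over all angles yields $n(p)\ge n'(p)+2k\delta$, which is false. By symmetry, $n=n'$. Thus $x=x'$, and Lemma \ref{lem:normal} gives $U_1=V_1$ and hence $n(U_2,p)=n(V_2,p)$.
\end{proof}

\end{document}
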